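# Translation by a Section and the Leray Filtration of a Lagrangian Torus Fibration

Claude

*Autonomous unpublished manuscript*

## §0. Introduction.

In [8], Gross studied the topology of the special Lagrangian $n$-torus fibrations $f:X\to B$ predicted by Strominger, Yau and Zaslow [19]. He conjectured that monodromy about a large complex structure limit is translation $T_\sigma$ by a section. A section has a class $D\in H^1(B,R^{n-1}f_*\mathbf Z)$, which may be read as a divisor class on the mirror. The main theorem of [8], Theorem 4.1, says that if $f$ is simple, then $T_\sigma^*-I$ lowers the Leray filtration. It acts on the graded pieces through an operator
$$c_D:H^p(B,R^qf_*\mathbf Q)\to H^{p+1}(B,R^{q-1}f_*\mathbf Q)$$
mirror to cup product with $D$.

This gives only the leading term of $T_\sigma^*$. Moreover, for $n>3$ the graded pieces are only known to be subquotients of the groups above, since degeneration of the Leray spectral sequence was left open ([8], Remark 2.5). The full action is found in [8] for K3 surfaces, and for simply connected threefolds assuming the mirror Riemann–Roch conjecture. Our aim is to find it in every dimension.

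In §1 we fix the setting and introduce a condition on local monodromy, called $\delta$-regularity. We show that it holds automatically for real analytic fibrations of the kind considered in [8].

In §2 we give an explicit cochain formula for $\log T_\sigma^*$, whose leading term is Gross's theorem. This holds for any $C^\infty$ Lagrangian torus fibration with a section. It needs no simplicity, Calabi–Yau structure or dual fibration.

§3 contains the main result, Theorem 3.1. Suppose that $f$ satisfies the hypotheses of Gross's theorem and, if $n\ge4$, that it is $\delta$-regular. Then the Leray spectral sequence degenerates, the Leray filtration has a canonical splitting, and in this splitting
$$T_\sigma^*=\exp(c_D)\quad\hbox{on}\quad H^*(X,\mathbf Q)=\bigoplus_{p,q}H^p(B,R^qf_*\mathbf Q)$$
for all sections at once. No local models for the singular fibres are assumed. The main step is to make multiplication by $m$ act on $Rf_*\mathbf Q$, although it is defined only away from the critical locus.

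In §4 we deduce, in every dimension, a canonical mirror isomorphism on cohomology, the equality of the Leray and weight filtrations for ample $D$, and a form of [8], Theorem 5.1.

Two things are not proved here. For $n\ge4$ and $f$ merely $C^\infty$, we do not know whether $\delta$-regularity can be dropped from Theorem 3.1. We also do not prove mirror Riemann–Roch, although §4 reduces it to the identification of one cohomology class.

Degeneration for threefolds was proved, under conditions on low-degree cohomology, in [8], [9] and [10], and [9], §3 has partial results in higher dimensions. The closest analogue of our formula is due to Gross and Siebert ([11], Theorem 5.1; see also [16]). It computes monodromy on the log de Rham cohomology of a toric degeneration with prescribed singularities. For holomorphic Lagrangian fibrations, where the decomposition theorem is available, splittings are studied in [2] and the weight filtration in [12].

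We borrow three ideas. Splitting a direct image by multiplication by $m$ is Lieberman's trick for abelian schemes (see [6]). The notion of $\delta$-regularity, and its use together with a freeness property of the cohomology of the fibres, are modelled on Ngô's support theorem [17]; see [1] and [4] for holomorphic Lagrangian fibrations. Averaging over locally defined torus actions is familiar from Cheeger and Gromov [5].

*A note on notation:* Cohomology is sheaf cohomology, with rational coefficients unless otherwise stated. We write $R^q=R^qf_*\mathbf Q$ and $X_b=f^{-1}(b)$. The Leray filtration is indexed so that $F_qH^k/F_{q-1}H^k=E_\infty^{k-q,q}$. For a compact set $A\subseteq B$, $\dim A$ denotes rational cohomological dimension. It is at most the covering dimension, and $\dim A\le k$ if and only if $H^i_c(V)=0$ for all $i>k$ and all open $V\subseteq A$ ([3], II.16).

## §1. Lagrangian Fibrations and $\delta$-Regularity.

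Throughout, $(X,\omega)$ is a compact connected symplectic manifold of dimension $2n\ge4$, and $B$ is a compact oriented $n$-manifold. The map $f:X\to B$ is $C^\infty$, with connected fibres and a $C^\infty$ section $\sigma_0$. We assume that the regular points of $f$ are dense in $X$ and that the fibres are Lagrangian at these points. Let $\Delta$ be the set of critical values, and let $j:B_0=B-\Delta\hookrightarrow B$ be the inclusion.

We recall the construction of action-angle coordinates from [9], §2. A 1-form $s$ on $U\subseteq B$ defines a vector field $v_s$ on $f^{-1}(U)$ by $\iota(v_s)\omega=f^*s$. Its time-one flow $T_s$ preserves the fibres, depends on $X_b$ only on $s(b)$, and satisfies $T_sT_{s'}=T_{s+s'}$. The map $T^*B\to X$, $a\mapsto T_a\sigma_0(b)$, is a local diffeomorphism onto an open set
$$X^\#=T^*B/\Lambda\supseteq f^{-1}(B_0),$$
where $\Lambda$ is a sheaf of discrete subgroups. Write $f^\#=f|_{X^\#}$ and $Z=X-X^\#$. For each $b$ there is an exact sequence
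$$\cdots\to H^{i-1}(Z_b)\to H^i_c(X_b^\#)\to H^i(X_b)\to H^i(Z_b)\to\cdots,\tag{1.1}$$
in which $H^i_c(X_b^\#)\cong\bigwedge^{n-i}\Lambda_b\otimes\mathbf Q$.

A local section $\lambda$ of $\Lambda$ satisfies $T_\lambda=\mathrm{id}$ over $B_0$, hence everywhere by density. So $v_\lambda$ generates a circle action. We write $\gamma_\lambda(b)$ for the orbit of $\sigma_0(b)$. Slant product with the circle gives $\iota_\lambda:R^q\to R^{q-1}$, which on invariant forms is $\iota(v_\lambda)$. The operators $\iota_\lambda$ are anticommuting odd derivations.

**Definition 1.1.** *The fibration $f$ is simple if $R^q=j_*j^*R^q$ for all $q$. It is integral if $X^\#$ is the whole set of regular points and $H^i(Z_b)=0$ for all $b$ and all $i>n-2$.*

If $f$ is integral, (1.1) shows that $R^q=0$ for $q>n$ and that
$$\Lambda\otimes\mathbf Q=R^{n-1}f^\#_!\mathbf Q\longrightarrow R^{n-1}\tag{1.2}$$
is surjective. It is also injective, since $\Lambda$ has no sections supported on $\Delta$.

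The fibrations of [8], Theorem 4.1 are integral and simple. Indeed, that theorem is formulated using [8], Theorem 3.6, which says that $X^\#$ is the set of regular points and that $\Lambda=R^{n-1}f_*\mathbf Z$. Together with simplicity and (1.1), this gives integrality.

**Definition 1.2.** *Let $r(b)$ be the rank of the pairing*
$$(\Lambda_b\otimes\mathbf Q)\times H^1(X_b)\to\mathbf Q,\qquad(\lambda,\alpha)\mapsto\iota_\lambda\alpha=\alpha(\gamma_\lambda(b)),$$
*and let $S_k=\{b\mid r(b)\le k\}$. We say $f$ is $\delta$-regular if $\dim S_k\le k$ for all $k\ge0$.*

The sets $S_k$ are closed, because $\lambda$ and $\alpha$ extend to nearby fibres with the same pairing.

*Example 1.3.* Suppose $f$ is integral and simple. By (1.2), the two spaces being paired are the invariants of local monodromy in $H_1$ and $H^1$ of a smooth fibre. So $r(b)$ is the largest rank of a constant direct summand of $R^1|_{U\cap B_0}$, for $U$ a small neighbourhood of $b$. In particular, $\delta$-regularity depends only on this local system and is unchanged by dualizing it. For instance, it holds if $n=3$, $\Delta$ is a finite graph, and the monodromy about each edge is a transvection, as in [10].

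In the next statement $\omega$ need only be $C^\infty$. The density hypothesis holds for integral special Lagrangian fibrations in the sense of [9], §1, whose fibres are supports of integral currents.

**Proposition 1.4.** *Suppose $f$ is integral and $X_b^\#$ is dense in $X_b$ for every $b$. If $f$ is real analytic for some analytic structures on $X$ and $B$, then $f$ is $\delta$-regular.*

Proof. We use three standard facts.

(a) There are Whitney stratifications of $X$ and $B$ such that $f$ maps each stratum submersively onto a stratum. The sheaves $R^q$ are locally constant on the strata ([7], Part I, §§1.5, 1.7).

(b) The homology of a compact subanalytic set is computed by subanalytic chains, and these satisfy Stokes' formula [13].

(c) A relatively compact subanalytic set is a finite union of subsets, in each of which any two points are joined by a path of length at most a constant times their distance [14].

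Let $S$ be a stratum of $B$ and let $b\in S$. It is enough to show $r(b)\ge\dim S$. Consider
$$\epsilon:T_bS\to\mathrm{Hom}(\Lambda_b,\mathbf R),\qquad\epsilon(w)(\lambda)=\lambda(w).$$
We will show that $\epsilon$ is injective and that its image annihilates the kernel of $\Lambda_b\to H_1(X_b,\mathbf Q)$. This annihilator has dimension $r(b)$, so the result follows.

Let $w\in T_bS$. We claim that $w$ has a lift $\tilde w_x\in T_xX$ at every $x\in X_b$, with $|\tilde w_x|$ bounded. Otherwise there are points $x_k\to z$ in $X_b$ at which the shortest lifts tend to infinity in length. We may assume the $x_k$ lie in one stratum $Y$ and that $T_{x_k}Y$ converges. By Whitney's condition (a), the limit contains the tangent space of the stratum through $z$, which surjects onto $T_bS$. So the maps $T_{x_k}Y\to T_bS$ have bounded right inverses, a contradiction.

If $\epsilon(w)=0$, then $t(a)=a(w)$ is a well-defined function on $X_b^\#=T_b^*B/\Lambda_b$. We have $dt(v_a)=a(w)=\omega(v_a,\tilde w_x)$, so $|dt|$ is bounded. By (c), $t$ is bounded. As $t$ is linear, $w=0$. Thus $\epsilon$ is injective.

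Next, each fibre is the closure of a subanalytic Lagrangian manifold. By Whitney's condition (a), all its subanalytic submanifolds are isotropic, so $\omega$ has integral zero over every subanalytic 2-chain in a fibre. By (b), $[\omega]|_{X_b}=0$, and hence $\omega=d\theta$ over a neighbourhood of $b$.

Extend $\lambda\in\Lambda_b$ to a neighbourhood of $b$ and put $\mu(b')=\int_{\gamma_\lambda(b')}\theta$. Differentiating gives $d\mu=\pm\lambda$. Suppose $\gamma_\lambda(b)$ is rationally null-homologous in $X_b$. Since $R^1|_S$ is locally constant, the same holds for $\gamma_\lambda(b')$ in $X_{b'}$ for all $b'\in S$ near $b$. The form $\theta$ is closed on $X^\#_{b'}$, so we may replace $\gamma_\lambda(b')$ by a homologous subanalytic loop in $X^\#_{b'}$. Then (b) gives $\mu(b')=0$. Hence $\lambda|_{T_bS}=0$, as required. $\bullet$

## §2. The Logarithm of a Translation.

In this section $f$ need not be simple or integral. Let $\sigma$ be a $C^\infty$ section of $X^\#$. Choose a finite open cover $\{U_i\}$ of $B$ and 1-forms $s_i$ on $U_i$ representing $\sigma$. The maps $T_{s_i}$ glue to a diffeomorphism $T_\sigma$ of $X$. The cocycle $\lambda_{ij}=s_j-s_i$ represents the class $D\in H^1(B,\Lambda)$ of $\sigma$. Define $c_D:H^p(B,R^q)\to H^{p+1}(B,R^{q-1})$ by
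$$(c_D\alpha)_{i_0\ldots i_{p+1}}=-\iota_{\lambda_{i_pi_{p+1}}}\alpha_{i_0\ldots i_p}.$$
For simple $f$ this is the operator $\langle\,\cdot\,,(-1)^qD\rangle$ of [8]. See (4.4) there and the Claim following it, noting that [8] contracts in the last variable.

Let $C^{p,q}=\prod_I\Omega^q(f^{-1}(U_I))$, with $I=(i_0,\ldots,i_p)$, be the Čech–de Rham complex, with differential $d'+(-1)^pd$. The circle actions of the $\lambda_{ij}$ with $i,j\in I$ generate the action of a compact torus $G_I$ on $f^{-1}(U_I)$. Let $A_I$ denote averaging over $G_I$. Put
$$\bar C^{p,q}=\prod_I\Omega^q(f^{-1}(U_I))^{G_I},$$
and let $\bar d'$ be the Čech differential followed by averaging.

Since $A_IA_J=A_I$ for $J\subseteq I$, $\bar C$ is a complex with differential $\mathbf d=\bar d'+(-1)^pd$, and averaging is a chain map $A:C\to\bar C$. Each $G_I$ is connected, so $A$ is a quasi-isomorphism on each column. Hence $\bar C$ computes $H^*(X,\mathbf R)$.

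**Theorem 2.1.** *The formula*
$$(N\alpha)_{i_0\ldots i_{p+1}}=-\iota(v_{\lambda_{i_pi_{p+1}}})\,A_{i_0\ldots i_{p+1}}\,\alpha_{i_0\ldots i_p}$$
*defines a chain endomorphism of $\bar C$. The induced operator $N_D$ on $H^*(X,\mathbf R)$ is nilpotent, and*
$$T_\sigma^*=\exp N_D.$$
*Furthermore, $N_D$ is rational, maps $F_q$ into $F_{q-1}$, and induces $c_D$ on the graded pieces.*

Proof. For $t\in\mathbf R$, let $\Phi_t$ act on the $I$-component of $\bar C$ by $T_{ts_i}^*$, for any $i\in I$. The choice of $i$ does not matter, because $T_{t\lambda_{ij}}\in G_I$. All the flows commute, so $\Phi_t$ is a one-parameter group of chain automorphisms of $\bar C$. It satisfies $\Phi_1A=AT_\sigma^*$. Its generator $L$ is the Lie derivative along $v_{s_i}$.

The coboundaries of $\bar C$ are the image of a continuous map of Fréchet spaces and have finite codimension in the cocycles, so they are closed. The equation $\frac d{dt}\Phi_t=L\Phi_t$ therefore passes to cohomology, where it gives $T_\sigma^*=\exp L$.

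Now put $(h\alpha)_{i_0\ldots i_p}=\iota(v_{s_{i_p}})\alpha_{i_0\ldots i_p}$, so that $dh+hd=L$. In $\bar d'h-h\bar d'$ all terms cancel except the one which omits the last index. Thus
$$\big((\bar d'h-h\bar d')\alpha\big)_{i_0\ldots i_{p+1}}=(-1)^p\,\iota(v_{\lambda_{i_pi_{p+1}}})A_{i_0\ldots i_{p+1}}\alpha_{i_0\ldots i_p}.$$
With $H=(-1)^ph$ on $\bar C^{p,*}$, we obtain
$$\mathbf dH+H\mathbf d=L+(-1)^p(\bar d'h-h\bar d')=L-N.$$
So $N$ is a chain map homotopic to $L$. It lowers the degree of forms, so it is nilpotent. Hence $N_D=\log T_\sigma^*$, which is rational and independent of the choices made.

For a fine enough cover, a class in $F_qH^k$ is represented by a cocycle in Čech degrees $\ge k-q$. The map $A$ is a quasi-isomorphism for the filtration by Čech degree, and $N$ raises this degree by one. On leading components $N$ is visibly $c_D$. $\bullet$

## §3. Splitting the Leray Filtration.

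From now on $f$ is integral and simple. Our main theorem says that in the right splitting $N_D$ has no lower order terms.

**Theorem 3.1.** *Let $f$ be integral and simple. Suppose that $n\le3$ or that $f$ is $\delta$-regular. Then:*

(1) *There is a canonical isomorphism $Rf_*\mathbf Q\cong\bigoplus_qR^q[-q]$, determined by the fibration and its zero section. In particular the Leray spectral sequence degenerates at $E_2$, and*
$$H^k(X)=\bigoplus_{p+q=k}H^{p,q},\qquad H^{p,q}=H^p(B,R^q).$$

(2) *For every section $\sigma$, with class $D$, and every $\alpha\in H^{p,q}$,*
$$T_\sigma^*\alpha=\alpha+c_D\alpha+\frac{c_D^2\alpha}{2!}+\cdots+\frac{c_D^q\alpha}{q!}.$$

(3) *If $f$ is $\delta$-regular, cup product with a class in $H^{1,1}$ maps $H^{p,q}$ into $H^{p+1,q+1}$, and so agrees with the product on $E_2$.*

We work in the derived $\infty$-category of sheaves of $\mathbf Q$-vector spaces on $B$. There, direct images of constant sheaves are commutative algebras, and we may use modules and derived tensor products as in [15]. Put
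$$K=Rf_*\mathbf Q,\qquad K^\#=Rf^\#_*\mathbf Q,\qquad K_Z=R(f|_Z)_*\mathbf Q.$$
Restriction $\rho$ gives a triangle of $K$-modules
$$K^!\longrightarrow K\overset{\rho}{\longrightarrow}K^\#,\tag{3.1}$$
where $K^!$ computes cohomology with supports in $Z$. By Verdier duality, the product $K_Z\otimes_KK^!\to K$ and the trace $K\to\mathbf Q[-n]$ give an isomorphism of $K$-modules
$$K^!\cong R\mathcal Hom(K_Z,\mathbf Q)[-n].\tag{3.2}$$

**Lemma 3.2.** *$\mathcal H^i(K^!)=0$ for $i\le3$.*

Proof. Simplicity gives $j_*\mathbf Q=\mathbf Q$. So $H^i_\Delta(U)=0$ for $i\le1$ and every open $U$. By duality $H^i_c(\Delta\cap U)=0$ for $i\ge n-1$, that is, $\dim\Delta\le n-2$. The complex $K_Z$ is supported on $\Delta$ and lies in degrees $\le n-2$. Hence $H^i(U,K^!)=H^{2n-i}_c(U,K_Z)^\vee$ vanishes for $i\le3$. $\bullet$

We want to lift endomorphisms of $K^\#$ to $K$. The obstruction group $\mathrm{Ext}^1(K,K^!)$ need not vanish. We will cut it down by requiring the lift to respect multiplication by classes of degree one on the fibres.

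For a commutative algebra $P$, let
$$\mathcal A(P)=\mathrm{Sym}(\tau_{\le1}P)\otimes_{\mathrm{Sym}(\mathbf Q)}\mathbf Q$$
be the free commutative algebra on the pointed object $\mathbf Q\to\tau_{\le1}P$. This is a functor of $P$, and it has a natural algebra map to $P$. By Lemma 3.2, $\mathcal A(\rho)$ is an equivalence. We write $\mathcal A$ for $\mathcal A(K)=\mathcal A(K^\#)$, so that (3.1) is a triangle of $\mathcal A$-modules.

The construction commutes with taking stalks, and $\tau_{\le1}K_b\cong\mathbf Q\oplus H^1(X_b)[-1]$. So $H^*(\mathcal A_b)=\bigwedge^*H^1(X_b)$, acting on $H^*(X_b)$ by cup product. For an algebra endomorphism $a$ of $\mathcal A$, let $a_*$ denote restriction of scalars along $a$.

**Lemma 3.3.** *If $f$ is $\delta$-regular, then $\mathrm{Ext}^i_{\mathcal A}(K,a_*K^!)=0$ for $i\le1$ and every $a$.*

Proof. Let $\mathcal E=K\otimes_{\mathcal A}a_*K_Z$. By (3.2), adjunction and duality on $B$,
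$$\mathrm{Ext}^i_{\mathcal A}(K,a_*K^!)=\mathrm{Hom}(\mathcal E,\mathbf Q[i-n])=H^{2n-i}(B,\mathcal E)^\vee.$$
So we must show $H^k(B,\mathcal E)=0$ for $k>2n-2$.

*Claim.* $H^l(\mathcal E_b)=0$ for $l>2n-2-r(b)$.

Granting the claim, $\mathcal H^l(\mathcal E)$ is zero for $l>2n-2$ and is otherwise supported on $S_{2n-2-l}$. By $\delta$-regularity, $H^p(B,\mathcal H^l(\mathcal E))=0$ for $p+l>2n-2$, and the lemma follows.

To prove the claim, put $r=r(b)$ and $W=H^1(X_b)$. Choose $\lambda_1,\ldots,\lambda_r\in\Lambda_b$ and $\alpha_1,\ldots,\alpha_r\in W$ with $\iota_{\lambda_i}\alpha_k=\delta_{ik}$. Let $W'$ be the span of the $\alpha_k$, and write $W=W'\oplus W''$.

The derivations $\iota_{\lambda_i}$ and the multiplications by the $\alpha_k$ satisfy the Clifford relations on $H^*(X_b)$. Hence
$$H^*(X_b)\cong{\textstyle\bigwedge^*}W'\otimes\bigcap_i\ker\iota_{\lambda_i}$$
is free over $\bigwedge^*W'$. Since $H^*(X_b)$ lies in degrees $\le n$, the quotient $M=H^*(X_b)/W'H^*(X_b)$ lies in degrees $\le n-r$. By freeness,
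$$\mathrm{Tor}_i^{\wedge W}(H^*(X_b),\mathbf Q)=\mathrm{Tor}_i^{\wedge W''}(M,\mathbf Q).$$
Over $\bigwedge^*W''$, the module $\mathbf Q$ has a free resolution whose $i$-th term is generated in degree $i$. So this group lies in degrees $\le n-r+i$.

Whatever $a$ is, the filtration of $H^*(Z_b)$ by degree has as its quotients trivial $\bigwedge^*W$-modules in degrees $\le n-2$. Therefore
$$\mathrm{Tor}_i^{\wedge W}(H^*(X_b),H^*(Z_b))$$
lies in degrees $\le2n-2-r+i$. In the Künneth spectral sequence ([15], 7.2.1.19), the degree $d$ part of $\mathrm{Tor}_i$ contributes to $H^{d-i}(\mathcal E_b)$. This proves the claim. $\bullet$

Let $[m]:X^\#\to X^\#$ be multiplication by $m$. Let $\mathcal M$ be the monoid of self-maps of $X^\#$ generated by the $[m]$ with $m\ge1$ and the translations $T_\sigma$.

**Proposition 3.4.** *Under the hypotheses of Theorem 3.1, each $\varphi\in\mathcal M$ determines an endomorphism $\varphi^\natural$ of $K$ such that*
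$$\rho\,\varphi^\natural=\varphi^*\rho,\qquad(\varphi\varphi')^\natural=\varphi'^\natural\varphi^\natural,\qquad T_\sigma^\natural=T_\sigma^*.$$

Proof. First suppose $f$ is $\delta$-regular. The algebra endomorphism $\varphi^*$ of $K^\#$ induces an endomorphism $a=\mathcal A(\varphi^*)$ of $\mathcal A$. By naturality, $\varphi^*\rho:K\to a_*K^\#$ is a map of $\mathcal A$-modules. By (3.1) and Lemma 3.3,
$$\mathrm{Hom}_{\mathcal A}(K,a_*K)\to\mathrm{Hom}_{\mathcal A}(K,a_*K^\#)$$
is bijective. Let $\varphi^\natural$ be the unique $\mathcal A$-linear lift of $\varphi^*\rho$. A composite of two such lifts is a lift for the composite map, and $T_\sigma^*$ is a lift for $T_\sigma$. So uniqueness gives the other two identities.

Now suppose instead that $n\le3$. By Lemma 3.2,
$$\mathrm{Hom}(K,K^!)=0,\qquad\mathrm{Ext}^1(K,K^!)=\mathrm{Hom}(R^3,\mathcal H^4(K^!)).$$
So lifts are unique even without a module structure, and it is enough to lift $[m]^*\rho$. For $n=2$ there is no obstruction. For $n=3$, the sheaf $R^3$ is generated by the class $[\sigma_0]$. The obstruction therefore vanishes if each $b\in B$ has a neighbourhood $U$ with
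$$[m]^*[\sigma_0]=m^3[\sigma_0]\quad\hbox{in }H^3(X^\#|_U).\tag{3.3}$$

The local diffeomorphism $[m]$ acts by push-forward on $Rf^\#_!\mathbf Q$. On $R^{3-k}f^\#_!\mathbf Q$, whose stalks are $\bigwedge^k\Lambda_b\otimes\mathbf Q$, it acts by $m^k$. So the Leray spectral sequence with compact supports for $f^\#$ degenerates, and
$$H_3(X^\#|_U)=H^3_c(X^\#|_U)=\bigoplus_{k=0}^3P_k(U),\qquad P_k(U)\cong H^k_c(U,R^{3-k}f^\#_!\mathbf Q).$$
Here $[m]_*=m^k$ and $[-1]_*=(-1)^k$ on $P_k(U)$. To prove (3.3) we must show that $[\sigma_0]$ vanishes on $P_k(U)$ for $k<3$. Since $[-1]^*[\sigma_0]=-[\sigma_0]$, it vanishes on $P_0(U)$ and $P_2(U)$.

Choose $U$ so small that the kernel of $H^3(X)\to H^3(X_b)=\mathbf Q$ restricts to zero on $f^{-1}(U)$. Then the image of $H_3(f^{-1}(U))$ in $H_3(X)=H^3(X)$ is spanned by the class of a fibre, which lies in $F_0$. On the other hand, the composite
$$P_1(B)\to F_2H^3(X)/F_1H^3(X)\subseteq H^1(B,R^2)$$
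is an isomorphism by (1.2). Hence $P_1(U)\to P_1(B)$ is zero, and $[\sigma_0]$ vanishes on $P_1(U)$. $\bullet$

*Proof of Theorem 3.1.* (1) Over $B_0$, the endomorphism $[m]^\natural$ acts on $R^q$ by $m^q$. By simplicity it does so over all of $B$. Induction on the truncations $\tau_{\le q}K$ gives $\prod_{q=0}^n([2]^\natural-2^q)=0$. So $K$ is the direct sum of summands $K_q$ on which $[2]^\natural=2^q$. The only cohomology sheaf of $K_q$ is $R^q$, in degree $q$, so $K_q=R^q[-q]$. The $[m]^\natural$ commute, so each acts on $K_q$ by $m^q$, and the choice of $m=2$ plays no role.

(2) On $X^\#$ we have $[m]\circ T_\sigma=T_\sigma^m\circ[m]$. By Proposition 3.4,
$$T_\sigma^*\,[m]^\natural=[m]^\natural\,(T_\sigma^*)^m$$
on $H^*(X)$. The operator $[m]^\natural$ is invertible, so taking logarithms gives $N_D[m]^\natural=m[m]^\natural N_D$. Thus $N_D$ maps the $m^q$-eigenspace into the $m^{q-1}$-eigenspace, that is, $H^{p,q}$ into $H^{p+1,q-1}$. It is therefore equal to its own leading term, which is $c_D$ by Theorem 2.1. Hence $T_\sigma^*=\exp c_D$.

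(3) Let $x\in H^{1,1}$ and $a=\mathcal A([m]^*)$. The inclusion $K_1\to K$ factors through $\tau_{\le1}K\to\mathcal A$, and on $\tau_{\le1}K$ the map $a$ is $\tau_{\le1}[m]^\natural$. So $x$ is the image of a class $\tilde x\in H^2(B,\mathcal A)$ with $a(\tilde x)=m\tilde x$. Since $[m]^\natural:K\to a_*K$ is $\mathcal A$-linear,
$$[m]^\natural(x\cup y)=m\,x\cup[m]^\natural y$$
for all $y$. This gives (3). $\bullet$

**Corollary 3.5.** *Under the hypotheses of Theorem 3.1, $F_q^\perp=F_{n-q-1}$ for the intersection pairing. Hence the pairings $H^p(B,R^q)\times H^{n-p}(B,R^{n-q})\to\mathbf Q$ are perfect.*

Proof. Let $\psi=[2]^\natural$, and let $\psi^t$ be its transpose under $K\cong R\mathcal Hom(K,\mathbf Q)[-n]$. On $H^*(X)$ it induces the adjoint of $\psi$. Over $B_0$, and hence everywhere, $\psi^t$ acts on $R^q$ by $2^{n-q}$. Now $F_q$ is the sum of the $2^i$-eigenspaces of $\psi$ with $i\le q$. So $F_q^\perp$ is the sum of the $2^i$-eigenspaces of $\psi^t$ with $i>q$, which is $F_{n-q-1}$. $\bullet$

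For a class of affine manifolds with prescribed singularities, a perfect pairing of this kind in degree one was obtained by Ruddat [18].

## §4. The Mirror Map on Cohomology in Any Dimension.

We keep the hypotheses of Theorem 3.1. Put $\check R^q=j_*\bigwedge^q(\Lambda|_{B_0}\otimes\mathbf Q)$. If $\check f:\check X\to B$ is a permissible dual of $f$, that is, a simple compactification of the dual torus bundle, then $\check R^q=R^q\check f_*\mathbf Q$.

Contraction with the orientation class of the fibres gives isomorphisms
$$H^p(B,\check R^{n-q})\cong H^p(B,R^q).\tag{4.1}$$
Under these, $c_D$ is cup product with $D\in H^1(B,\check R^1)$, up to a sign depending only on $n$, $p$ and $q$. Working along each diagonal $p+q=k$ in order of increasing $p$, we change the signs in (4.1) so that $c_D$ is exactly cup product with $D$.

The following extends Lemma 2.4 and Corollary 4.6 (2) of [8] to all dimensions and all degrees. It also verifies the hypotheses proposed in Remark 4.7 there.

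**Corollary 4.1.** *Suppose $f$ is $\delta$-regular. Suppose it has a permissible dual $\check f:\check X\to B$ which is itself an integral Lagrangian fibration with a section, for some smooth structure on $B$. Then there is a canonical isomorphism $\mu:H^*(\check X)\to H^*(X)$, taking $H^{p,n-q}(\check X)$ to $H^{p,q}(X)$, such that*
$$T_\sigma^*\,\mu(\alpha)=\mu(\alpha\cup e^D)$$
*for every section $\sigma$. Here $D$ is viewed in $H^{1,1}(\check X)\subseteq H^2(\check X)$.*

*If $D$ is a Kähler class on $\check X$, then on each $H^k(X)$ the weight filtration of $\log T_\sigma^*$, centred at $k$, is $W_{2q}=W_{2q+1}=F_q$.*

Proof. By Example 1.3, $\check f$ is $\delta$-regular. Define $\mu$ using Theorem 3.1 (1) for both fibrations, together with (4.1). The formula follows from part (2) of the theorem for $f$ and part (3) for $\check f$.

Let $i=2q-k\ge0$. Under $\mu$, the map $N_D^i:H^{k-q,q}(X)\to H^{q,k-q}(X)$ becomes a direct summand of
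$$\cup D^i:H^{n-i}(\check X)\to H^{n+i}(\check X).$$
It is therefore bijective by Hard Lefschetz. Together with $N_DF_q\subseteq F_{q-1}$, this characterizes the weight filtration. $\bullet$

On $H^n(X)$ the splitting can be adjusted to respect the intersection form, and no dual fibration is needed for this. Let
$$\check H=\bigoplus_p\check H^p,\qquad\check H^p=H^p(B,\check R^p).$$
This is a commutative ring. It has an involution $a\mapsto a^\vee$, equal to $(-1)^p$ on $\check H^p$. By (4.1) it is the associated graded of $H^n(X)$, with $1$ corresponding to $[\sigma_0]$. Let $(\cdot,\cdot)$ be the perfect pairing on $\check H$ given by Corollary 3.5, and put $\int b=(1,b)$.

For $a\in\check H^p$ we have $(a,b)=\kappa_p\int ab$, with a sign $\kappa_p$ depending only on $n$ and $p$. This is because the two underlying pairings of sheaves agree up to such a sign. To find the sign, take $T^n\times T^n\to T^n$ with the diagonal section, for which $D^n\ne0$. Since $N_D$ is skew-adjoint, $(D^p,D^{n-p})=(-1)^p(1,D^n)$. So $\kappa_p=(-1)^p$, and $(a,b)=\int a^\vee b$ is the Mukai pairing.

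**Theorem 4.2.** *There are a class $\tau=1+\tau_2+\tau_4+\cdots$, with $\tau_p\in\check H^p$, and a filtered isomorphism $\phi:\check H\to H^n(X)$ inducing (4.1) on the graded pieces, such that*
$$\phi(a).\phi(b)=\int a^\vee b,\qquad\phi(e^Da)=T_\sigma^*\phi(a),\qquad\phi(\sqrt\tau)=[\sigma_0]$$
*for all $a,b\in\check H$ and all sections $\sigma$. In particular,*
$$[\sigma_0].T_\sigma^*[\sigma_0]=\int e^D\tau.$$

Proof. Let $s:\check H\to H^n(X)$ be the splitting of Theorem 3.1. Define $u\in\mathrm{End}(\check H)$ by $s(a).s(b)=(a,ub)$. By Corollary 3.5, $u-1$ strictly raises degree. Both pairings are $(-1)^n$-symmetric, so $u$ is self-adjoint. Multiplication by each $D$ is skew-adjoint for both pairings, so it commutes with $u$.

The binomial series defines $u^{-1/2}$, which is again self-adjoint and commutes with each $D$. Hence $\phi'=s\,u^{-1/2}$ satisfies the first two identities.

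Let $v=\phi'^{-1}[\sigma_0]=1+\cdots$, and put $\tau=v^\vee v$. Then $\tau^\vee=\tau$, so $\tau$ has only even components. The unit $w=v/\sqrt\tau$ satisfies $w^\vee w=1$, so multiplication by $w$ is an isometry. Thus $\phi(a)=\phi'(wa)$ satisfies all three identities. $\bullet$

*Remark 4.3.* Up to sign conventions, Theorem 4.2 is the statement (5.5)–(5.8) of [8], Theorem 5.1, in any dimension, with $\tau$ in place of the Todd class of the mirror. The mirror Riemann–Roch conjecture ([8], Conjecture 4.9) becomes the assertion that $\tau$ and $Td(\check X)$ have the same intersection numbers with powers of the classes $D$. We have not proved this.

## Bibliography

[1] Arinkin, D., and Fedorov, R., "Partial Fourier–Mukai Transform for Integrable Systems with Applications to Hitchin Fibration," *Duke Math. J.* **165** (2016).

[2] Bae, Y., Maulik, D., Shen, J., and Yin, Q., "On Generalized Beauville Decompositions," arXiv:2402.08861.

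[3] Bredon, G., *Sheaf Theory*, 2nd edition, Springer-Verlag, 1997.

[4] de Cataldo, M.A., Kim, Y.-J., and Schnell, C., "Meromorphic Group Actions and the Support Theorem for Lagrangian Fibrations," arXiv:2607.12312.

[5] Cheeger, J., and Gromov, M., "Collapsing Riemannian Manifolds While Keeping Their Curvature Bounded I," *J. Diff. Geom.* **23** (1986), 309–346.

[6] Deninger, C., and Murre, J., "Motivic Decomposition of Abelian Schemes and the Fourier Transform," *J. Reine Angew. Math.* **422** (1991), 201–219.

[7] Goresky, M., and MacPherson, R., *Stratified Morse Theory*, Springer-Verlag, 1988.

[8] Gross, M., "Special Lagrangian Fibrations I: Topology," alg-geom/9710006.

[9] Gross, M., "Special Lagrangian Fibrations II: Geometry," math/9809072.

[10] Gross, M., "Topological Mirror Symmetry," *Invent. Math.* **144** (2001), 75–137.

[11] Gross, M., and Siebert, B., "Mirror Symmetry via Logarithmic Degeneration Data II," arXiv:0709.2290.

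[12] Harder, A., Li, Z., Shen, J., and Yin, Q., "P=W for Lagrangian Fibrations and Degenerations of Hyper-Kähler Manifolds," *Forum Math. Sigma* **9** (2021).

[13] Hardt, R., "Topological Properties of Subanalytic Sets," *Trans. Amer. Math. Soc.* **211** (1975), 57–70.

[14] Kurdyka, K., "On a Subanalytic Stratification Satisfying a Whitney Property with Exponent 1," in *Real Algebraic Geometry (Rennes, 1991)*, Lecture Notes in Math. **1524**, Springer-Verlag, 1992, 316–322.

[15] Lurie, J., *Higher Algebra*, 2017.

[16] Mikhalkin, G., and Zharkov, I., "Tropical Eigenwave and Intermediate Jacobians," arXiv:1302.0252.

[17] Ngô, B.C., "Le lemme fondamental pour les algèbres de Lie," *Publ. Math. IHÉS* **111** (2010), 1–169.

[18] Ruddat, H., "A Homology Theory for Tropical Cycles on Integral Affine Manifolds and a Perfect Pairing," arXiv:2002.12290.

[19] Strominger, A., Yau, S.-T., and Zaslow, E., "Mirror Symmetry is T-Duality," *Nucl. Phys.* **B479** (1996), 243–259.
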